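# THE MINIMAL SIZE OF EFFICIENT DESIGN BASED INCOMPLETE U-STATISTICS

Claude

*Autonomous unpublished manuscript*

*Abstract:* An incomplete U-statistic evaluates a kernel of order $d$ at only $m$ combinations of $n$ observations. Kong and Zheng (2021) showed that full asymptotic efficiency is possible with $m$ much smaller than random sampling requires, if the combinations are chosen in the light of the data. We determine exactly how small $m$ can be. For every order, data dimension, Hölder smoothness and order of degeneracy, we give an explicit exponent $\kappa$ such that an unbiased design can be uniformly efficient if and only if $m/n^{\kappa}\to\infty$. The threshold is attained with positive weights for every distribution on the unit cube, and with equal weights when the density is bounded below. The lower bound holds for arbitrary real weights. In degenerate cases, $\kappa$ can be strictly smaller than the optimal rate of numerical integration suggests. For degenerate Lipschitz kernels of order two on an interval, the known requirement $m/n\to\infty$ drops to the sharp requirement $m/n^{8/9}\to\infty$.

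## 1. Introduction

A U-statistic of order $d$ (Hoeffding (1948)) averages a kernel over all $\binom nd$ combinations of the data. Blom (1976) suggested averaging over only $m$ of them, and the question is how large $m$ must be for nothing to be lost. We write $m\succ n^\alpha$ if $m/n^\alpha\to\infty$, and $m\prec n^\alpha$ if $m/n^\alpha\to0$. The efficiency of an incomplete U-statistic $U$ is ${\rm Eff}(U)={\rm MSE}(U_0)/{\rm MSE}(U)$, where $U_0$ is the complete statistic and MSE is the mean squared error. We call $U$ *efficient* if this ratio tends to one.

Suppose the kernel is degenerate of order $q$, where $q=0$ is the non-degenerate case. Randomly sampled combinations are then efficient when $m\succ n^{q+1}$; see Janson (1984) and Chen and Kato (2019) for their limit theory. Shao, Xia and Zhang (2023) and Miglioli and Awan (2025) developed more balanced designs, which also ignore the observed values.

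Kong and Zheng (2021) made use of these values. Their estimator, called the ICUDO, sorts the data into $L$ groups and combines the groups through an orthogonal array of strength $t$. They obtained
$$
{\rm MSE}(U)-{\rm MSE}(U_0)=R(t)/m+o(1/m)+O(n^{-2}),\tag{1.1}
$$
where $R(t)$ is the variance of the interactions of order above $t$. For a Lipschitz kernel and a density bounded below on an interval, $o(1/m)$ becomes $O(m^{-1}L^{-2})$. At full strength this gives efficiency for $m\succ n^{d/(d+2)}$ when $q=0$. For a debiased version, they report the requirement $m\succ n$ when $(d,q)=(2,1)$, and $m\succ n^{(q+1)d/(d+1)}$ in general. Kong, Wang and Zheng (2023) derived the limit distributions of the ICUDO.

The problem is close to numerical integration. For functions of smoothness $s$ in $D$ variables, the best mean squared error from $m$ random evaluations is of order $m^{-1-2s/D}$ (Bakhvalov (1959)). Rules with this rate were given by Haber (1969), Chopin and Gerber (2022) and Ercan (2026), among others. Tran et al. (2026) transfer variance reduction from integration to subsampling. For kernel two-sample statistics, Domingo-Enrich, Dwivedi and Mackey (2023) compress each sample and then evaluate all remaining pairs.

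One might therefore expect the threshold for $p$-dimensional data to lie where $m^{-1-2s/(dp)}$ meets ${\rm MSE}(U_0)\asymp n^{-(q+1)}$. We show that this is false in general, and we find the true threshold. Put $\sigma=2s/p$ and $\theta=\sigma/(1+\sigma)$. For $0\le q<d$, let $\tau>0$ be the unique solution of
$$
\sum_{i=1}^d\min(1-\theta^i,\tau)+\sigma\tau=q+1,\qquad\text{and set}\qquad \kappa=q+1-\sigma\tau .\tag{1.2}
$$
Our main result, Corollary 1, is that $m\succ n^\kappa$ is necessary and sufficient. The exponent $\kappa$ is smaller than the expected value $(q+1)d/(d+\sigma)$ exactly when $(q+1)(1+\sigma)>d+\sigma$.

**Example 1.** (A degenerate Lipschitz kernel). Let $d=2$ and $p=q=s=1$. Select $t_1$ observations by stratified sampling. For each of them, select $t_2$ partners by an independent stratified sample. The second stage adds a variance of order $t_1^{-1}t_2^{-3}$. The first stage samples from the row means of the kernel matrix. By degeneracy, these vary only on the scale $n^{-1/2}$, so this stage adds only $t_1^{-3}n^{-1}$. Both terms are $o(n^{-2})$ if $t_1\succ n^{1/3}$ and $t_2\succ n^{5/9}$. Hence $m\succ n^{8/9}$ suffices, although most observations then never enter the kernel. Table 1 lists further cases.

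*Table 1. Exponent $\alpha$ in the requirement $m\succ n^\alpha$ for univariate data. The ICUDO is credited with $(q+1)d/(d+2)$, the exponent suggested by its Lipschitz rate.*

| $(d,q)$ | Random sampling | ICUDO | $\kappa$ for $s=1$ | $\kappa$ for $s=2$ |
|---|---|---|---|---|
| $(2,0)$ | 1 | 1/2 | 1/2 | 1/3 |
| $(3,0)$ | 1 | 3/5 | 3/5 | 3/7 |
| $(2,1)$ | 2 | 1 | 8/9 | 14/25 |
| $(3,1)$ | 2 | 6/5 | 7/6 | 4/5 |
| $(3,2)$ | 3 | 9/5 | 43/27 | 131/125 |

Section 2 constructs unbiased designs that attain the integration rate. Section 3 nests them to exploit degeneracy. Section 4 gives the matching lower bound, and Section 5 discusses what remains open. The proofs are in the Appendix.

## 2. Balanced designs

Let $X_1,\dots,X_n$ be independent with distribution $F$ on $[0,1]^p$, and put $D=dp$. Let $\Omega$ be the set of the $N$ ordered $d$-tuples of distinct indices. We identify $\eta\in\Omega$ with the point $\mathcal X_\eta=(X_{\eta_1},\dots,X_{\eta_d})$ when evaluating functions, and write $\mu G=\int G\,d\mu$.

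For a symmetric kernel $g$, the statistic $U_0$ is the mean of $g$ over $\Omega$. It estimates $\Theta=Eg(X_1,\dots,X_d)$. If $\delta_j^2$ is the variance of the $j$th Hoeffding component of $g$, then
$$
{\rm MSE}(U_0)=\sum_{j=1}^d\binom dj^2\binom nj^{-1}\delta_j^2 \tag{2.1}
$$
(Hoeffding (1948)). Degeneracy of order $q$ means $\delta_1=\dots=\delta_q=0<\delta_{q+1}$.

A *design of size* $m$ is a random signed measure $W$ on $\Omega$ with at most $m$ atoms. It is generated from the data and auxiliary randomness, without reference to $g$ or $F$. We put
$$
U=U(g)=Wg,\qquad \Delta=E(U-U_0)^2 .
$$
The design has *equal weights* if $U$ is a plain average over a list of at most $m$ tuples, repetitions being allowed. It is *unbiased* if $E(W\mid\text{data})$ is the uniform distribution on $\Omega$. In that case ${\rm MSE}(U)={\rm MSE}(U_0)+\Delta$.

For $s>0$, the norm $\|g\|_s$ is the largest of the sup norms of the derivatives of order at most $\lceil s\rceil-1$ and the Hölder constants, with exponent $s-\lceil s\rceil+1$, of the derivatives of that order. Thus $s=1$ is the Lipschitz case. Equal weights will be studied under the following condition, which is that of Kong and Zheng (2021, Theorem 2) when $p=1$.

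**(F)** $F$ has a density $f\ge f_0>0$ on $[0,1]^p$.

The designs have as tuning parameters an integer $r\ge s$ and, for equal weights, the numbers $f_0$, $\gamma\in(0,1)$ and $A\ge2r+2$. Constants $C,c>0$ depend only on these and on $d,p,s$, unless stated otherwise.

### 2.1. Positive weights

Fix an integer $m$ and a constant $K\ge1$. Let $L$ be the largest power of two with $KL^D\le m$, and $L=1$ if there is none. Divide $[0,1]^p$ into $L^p$ equal cubes. This divides the data into *groups*, and $[0,1]^D$ into *cells* $C_1,\dots,C_{L^D}$.

Number the cells along a Hilbert curve. Consecutive cells then share a face, and any $J$ consecutive cells have a union of diameter at most $CJ^{1/D}/L$. Put $C_a^+=C_a\cup C_{a+1}$, with $C_a^+=C_a$ for the last cell.

Let $\Omega_a$ be the set of tuples in $C_a$, let $\mu_a$ be the uniform distribution on it, and let $w_a=m|\Omega_a|/N$. Let $z_a$ be the lowest corner of $C_a$. Denote by $\varphi_a(x)$ the vector of the $k$ monomials of degrees $1,\dots,r$ in $L(x-z_a)/2$. Its entries are bounded by one on $C_a^+$.

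By Lemma 1, there is a random probability measure $\hat\mu_a$ with at most $k+1$ atoms, mean $\mu_a$, and $\hat\mu_a\varphi_a=\mu_a\varphi_a$. *Design P* takes $K=1$, draws $\lceil w_a\rceil$ independent copies of $\hat\mu_a$ in each non-empty cell, and gives each copy the weight $w_a/(m\lceil w_a\rceil)$. It has at most $2(k+1)m$ atoms. Counting the copies separately, each atom has weight at most $1/m$.

### 2.2. Equal weights

*Design E* uses constants $K$, $K'$ and $c_1$, which are fixed in the proofs of Lemmas 3 and 4.

**Step 1.** Form the cells as above, and place intervals of lengths $w_1,w_2,\dots$ end to end on $[0,m]$.

**Step 2.** For $i=1,\dots,m$, let the *stratum* $\nu_i$ be the mixture of the $\mu_a$ in the proportions in which their intervals cover $[i-1,i]$. Assign each stratum to the first cell in its mixture. Let $\lambda_a$ be the sum of the strata assigned to $C_a$.

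**Step 3.** Call $C_a$ *regular* if at least $K'$ of its strata equal $\mu_a$, all its strata lie in $C_a^+$, and the covariance matrix of $\varphi_a$ under $\mu_a$ is at least $c_1I$. In a regular cell, draw the counting measure $Z_a$ of Lemma 3. In any other cell, let $Z_a$ consist of one independent draw from each stratum. Treat the cells independently, and set $W=m^{-1}\sum_aZ_a$.

These steps suffice when $f_0\le f\le1/f_0$. Under (F) alone, they are preceded by a search over subsets of the data, described in the proof of Lemma 4. The search is slow, but it uses no kernel evaluations.

**Theorem 1.** *Designs P and E are unbiased. For either design and every $F$, the following hold uniformly in $n\ge d$.*

*(i) If $Eg^2(X_1,\dots,X_d)<\infty$, then ${\rm MSE}(U)={\rm MSE}(U_0)+o(1/m)$.*

*(ii) If $g$ is Lipschitz, then $\Delta\le C\|g\|_1^2\,m^{-1-2/\max(D,2)}$.*

Part (i) is (1.1) without the terms $R(t)/m$ and $O(n^{-2})$. It extends to data in $\mathbb R^p$ by a coordinatewise transformation. Part (ii) shows that, for $d\ge2$, the Lipschitz rate of the ICUDO can be had without any density.

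**Theorem 2.** *Use design P with any $F$, or design E with (F) and $m\le n^{d-\gamma}$. Then*
$$
{\rm MSE}(U)\le{\rm MSE}(U_0)+C\|g\|_s^2\,m^{-1-2s/D}.
$$
*If $s$ is an integer, $\|g\|_s<\infty$ and $F$ has a density, then $\Delta=o(m^{-1-2s/D})$ for the fixed pair $(g,F)$.*

In particular, for a Lipschitz kernel under (F) with $p=1$, the rate $O(m^{-1-2/d})$ of the ICUDO improves to $o(m^{-1-2/d})$. For non-degenerate, infinitely differentiable kernels, any positive power of $n$ is a sufficient size.

## 3. Nested designs for degenerate cases

Choose $j\in\{0,\dots,d-1\}$ and integers $t_1,\dots,t_j,t$ in $[n^\gamma,n^{1-\gamma}]$. Below, a *call* is an independent run of design P, or of design E with parameters $\gamma/2$ and $A=2r+2+d/\gamma$. The same type is used throughout.

**Step 1.** Start from the empty tuple, with weight one.

**Step 2.** For $i=1,\dots,j$, extend each current tuple by one index. To do so, make a call of order one, with $t_i$ in place of $m$, on the observations outside that tuple.

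**Step 3.** Complete each current tuple by a call of order $d-j$, with $t^{d-j}$ in place of $m$, on the observations outside it.

Weights are multiplied along the way, and repeated tuples are extended separately. The size is at most $Ct_1\cdots t_jt^{d-j}$. With design E, the weights are equal.

**Theorem 3.** *The nested design is unbiased. Suppose $\|g\|_s\le1$ and $\delta_1=\dots=\delta_q=0$, and assume (F) if design E is used. Then*
$$
\Delta\le C\sum_{i=1}^j\frac{n^{-(q+1-i)_+}}{t_1\cdots t_i\,t_i^{\sigma}}+\frac{C}{t_1\cdots t_j\,t^{\,d-j+\sigma}} .\tag{3.1}
$$
*With design P, or with design E when also $f\le1/f_0$, the nested design can be generated in $O(n+m^{1+\gamma}+m\log n)$ arithmetic operations, where $m=t_1\cdots t_jt^{d-j}$.*

To choose the parameters, take $\tau$ from (1.2) and put $\tau_i=\min(1-\theta^i,\tau)$, so that $\kappa=\tau_1+\dots+\tau_d$. Since $\sigma=\theta/(1-\theta)$,
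$$
\sum_{l=1}^i(1-\theta^l)+\sigma(1-\theta^i)=i .
$$
The case $i=q+1$ shows that $\tau\le1-\theta^{q+1}$. Hence the number $j$ of indices $i$ with $1-\theta^i<\tau$ is at most $q$. Moreover, $0<\tau_1\le\dots\le\tau_d=\tau<1$, and
$$
\tau_1+\dots+\tau_i+\sigma\tau_i\le\min(i,q+1),\quad\text{with equality for } i\le j\text{ and for }i=d.\tag{3.2}
$$

Take this $j$, together with $\gamma=\min(\tau_1,1-\tau)/2$, $t_i=\lfloor\omega n^{\tau_i}\rfloor$ and $t=\lfloor\omega n^\tau\rfloor$, where $1\le\omega\le\log n$. For large $n$, (3.1) and (3.2) give
$$
\text{size}\le C\omega^dn^\kappa,\qquad \Delta\le C\omega^{-1}n^{-(q+1)}.\tag{3.3}
$$

If the true order of degeneracy is $q'<q$, the same design has $\Delta\le C\omega^{-1}n^{-(q'+1)}$, again by (3.1) and (3.2). Thus only an upper bound on the order of degeneracy is needed. This is useful in testing, where a kernel is often degenerate under the null hypothesis only.

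## 4. Optimality of the nested designs

Let $\mathcal K_q$ be the class of pairs $(g,F)$ such that $F$ has a density with values in $[1/2,2]$, $\|g\|_s\le1$, $\delta_1=\dots=\delta_q=0$, and $\delta_{q+1}\ge\delta_*$. Here $\delta_*>0$ is a sufficiently small constant, fixed in terms of $d,p,s$. By (2.1), ${\rm MSE}(U_0)\asymp n^{-(q+1)}$ uniformly on $\mathcal K_q$.

**Theorem 4.** *For every $\Lambda>0$, there is $c_\Lambda>0$ with the following property. For all large $n$, every design of size $m\le\Lambda n^\kappa$, biased or not and with arbitrary real weights, satisfies*
$$
\sup_{\mathcal K_q}E(U-U_0)^2\ \ge\ c_\Lambda\,\frac{n^\kappa}{m}\,n^{-(q+1)} .
$$

Combining this with (3.3) gives the main result.

**Corollary 1.** *Let $d,p\ge1$, $s>0$ and $0\le q<d$, and define $\kappa$ by (1.2).*

*(i) There are unbiased designs of size $m$ with $\inf_{\mathcal K_q}{\rm Eff}(U)\to1$ if and only if $m\succ n^\kappa$.*

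*(ii) If $m\succ n^\kappa$, such designs exist with equal weights, even when the density bounds in $\mathcal K_q$ are relaxed to (F). They exist with positive weights when all distributions on $[0,1]^p$ are allowed.*

*(iii) If $m\prec n^\kappa$, then $\inf_{\mathcal K_q}{\rm Eff}(U)\to0$ for every sequence of designs of size $m$, biased or not.*

The efficient designs satisfy $n^{(q+1)/2}(U-U_0)\to0$ in mean square. Hence $U$ has the same limit distribution as $U_0$, and the usual asymptotic critical values remain valid.

## 5. Conclusion

On Hölder classes, the number of combinations needed for an efficient incomplete U-statistic is given by (1.2), with no logarithmic gap. For non-degenerate kernels, it agrees with the theory of numerical integration. For degenerate kernels, it can be smaller by a power of $n$, because holding some arguments fixed while averaging over the others preserves the cancellation that degeneracy provides.

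The results are asymptotic. The constants in design E are very large, so design P, or plain stratification when $s\le1$, is the more natural choice in practice. Theorem 4 does not cover procedures that choose combinations after seeing kernel values, or that combine these values nonlinearly. We do not know the threshold for such procedures when $q\ge1$. Sharp thresholds for unbounded data also remain open.

## Appendix. Proof of Theorems

Lemmas 1–5 lead to Theorems 1–3, and Lemmas 6 and 7 lead to Theorem 4. The data are fixed in Lemmas 1–3. The first lemma is a form of the cube method of Deville and Tillé (2004), with the short moves of Chauvet and Tillé (2006).

**Lemma 1.** *Let $\varphi:\Omega\to\mathbb R^k$.*

*(i) For each probability measure $\nu$, there is a random probability measure $\hat\nu$ with at most $k+1$ atoms, $E\hat\nu=\nu$ and $\hat\nu\varphi=\nu\varphi$. It satisfies ${\rm Var}(\hat\nu G)\le\nu G^2$ for all $G$.*

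*(ii) Let $\lambda$ be a sum of $J$ probability measures, with $|\varphi|_\infty\le1$ on its support. There is a random counting measure $Z$ of $J$ points with $EZ=\lambda$, $|Z\varphi-\lambda\varphi|_\infty\le k+1$ and ${\rm Var}(ZG)\le(k+3)\lambda G^2$ for all $G$.*

*Proof.* Suppose a non-negative measure has $k+2$ atoms of non-integer weight. Some non-zero signed measure on these atoms annihilates both $1$ and $\varphi$. Move along it, forwards or backwards, until a weight first reaches an integer. Choose the direction at random so that the move has mean zero. Repeat until at most $k+1$ weights are non-integer. Applied to $\nu$, this proves (i), because $(\hat\nu G)^2\le\hat\nu G^2$.

For (ii), apply (i) independently to the $J$ measures, and call the sum $\hat\lambda$. Apply the same moves to $\hat\lambda$. Finish with moves on two atoms that preserve only the mass. In total, these last moves change at most $k+1$ weights, each by less than one.

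The moves are martingale differences, and each involves at most $k+2$ atoms. The Cauchy–Schwarz inequality therefore gives
$$
{\rm Var}(ZG\mid\hat\lambda)\le(k+2)\sum_\eta G(\eta)^2\,{\rm Var}(Z\{\eta\}\mid\hat\lambda)\le(k+2)\hat\lambda G^2 .
$$
The last step holds because $Z\{\eta\}$ is the floor or the ceiling of $\hat\lambda\{\eta\}$. Add ${\rm Var}(\hat\lambda G)\le\lambda G^2$. $\square$

**Lemma 2.** *For each $x\in[-1,1]^k$, one can draw $6k$ points in $[0,1]^k$ with sum $3k\mathbf 1+x$, so that their mean counting measure is affine in $x$ and is $6k$ times Lebesgue measure at $x=0$.*

*Proof.* First let $k=1$. Draw $V$ uniformly from $(0,1)$, and take $V$ and the fractional part of $x-V$. Both are uniform. Their sum is $x+1-z$, where $z=1+\lfloor x-V\rfloor\in\{-1,0,1\}$, so $Ez=x$.

Add $1+z$ pairs $(V',3/2-V')$ with $V'$ uniform on $[1/2,1]$, and $1-z$ pairs $(V',1/2-V')$ with $V'$ uniform on $[0,1/2]$. These two pairs sum to $2+z$, and the six points have the required properties.

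For general $k$, use six points for each coordinate. Fill their other coordinates with independent antithetic pairs $(V'',1-V'')$ of uniform variables. $\square$

The next lemma removes almost all of the rounding error in Lemma 1(ii). Its preparatory stage adapts the differencing method of Karmarkar and Karp (1982), in the multivariate form studied by Turner, Meka and Rigollet (2020).

**Lemma 3.** *In a regular cell, one can draw a counting measure $Z_a$, with the same mass as $\lambda_a$, such that $EZ_a=\lambda_a$ and ${\rm Var}(Z_aG)\le C\lambda_aG^2$ for all $G$. If the preparation below succeeds, then also $|Z_a\varphi_a-\lambda_a\varphi_a|_\infty\le Cm^{-A}$.*

*Proof.* Write $\mu=\mu_a$ and $\varphi=\varphi_a$.

*Preparation.* The partial derivatives of $\varphi$ at interior points of $C_a$ span $\mathbb R^k$, since a non-constant polynomial cannot have zero gradient there. Hence $(v_1,\dots,v_k)\mapsto\sum_i\varphi(v_i)$ is a submersion at some point. For independent uniform points $V_i$ of $C_a$, the law of $\sum_{i\le k}\varphi(V_i)$ therefore dominates a positive multiple of the uniform law on some cube $Q_0$. The multiple, the centre $y_0$ and the side $\varepsilon_0$ depend only on $D$ and $r$.

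Let $R$ be the largest power of two with $B:=R^{2k}\le m^{\gamma/(2d^2)}$, and put $\ell_*=\lceil4kd^2A/\gamma\rceil$. Let $Q_\ell$ be the cube with centre $2^\ell y_0$ and side $\varepsilon_\ell=\varepsilon_0R^{-\ell}$. Divide it into $R^k$ subcubes of side $\varepsilon_{\ell+1}$.

Draw a *pool* of $kB$ independent tuples from $\mu$, and cut it into $B$ *packets* of $k$ tuples. The *value* of a packet is the sum of $\varphi$ over it. The packets of level $0$ are those whose $kd$ indices are distinct and occur in no earlier packet.

To form level $\ell+1$, take each pair of subcubes of $Q_\ell$ that are opposite about its centre. Choose a uniformly random maximum matching between the level-$\ell$ packets with values in the two subcubes, and merge each matched pair. The preparation *succeeds* if $R\ge12k$ and, for all $\ell\le\ell_*$, each subcube of $Q_\ell$ contains the values of at least $\beta B/R^k$ packets of level $\ell$. The constant $\beta>0$ is fixed in Lemma 4.

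Put
$$
J_0=\lceil2(k+1)/\varepsilon_0\rceil,\qquad J_{\ell+1}=24kJ_\ell,\qquad K_1=\Big\lceil6k^2\beta^{-1}\sum_{\ell\le\ell_*}J_\ell\Big\rceil .
$$
On success, choose a subcube of $Q_\ell$ uniformly, and then a level-$\ell$ packet in it uniformly. Let $\pi_\ell$ be the mean counting measure of this packet, and set $\pi=\sum_{\ell\le\ell_*}6kJ_\ell\pi_\ell$. On failure, set $\pi=0$.

The mass $|\pi|$ is an integer. Packets of one level are disjoint, so $\pi$ gives each member of the pool a weight of at most $K_1/(kB)$. Draw $K_1-|\pi|$ *filler* tuples from the pool, with probabilities proportional to $K_1/(kB)$ minus that weight. Let $\lambda^*$ be $\pi$ plus the counting measure of the fillers. It has mass $K_1$, and $E\lambda^*=K_1\mu$.

*Balanced draw.* Let $b=\lambda^*\varphi-K_1\mu\varphi$, so that $Eb=0$ and $|b|_\infty\le2K_1$. Put $K_0=\lceil4kK_1/c_1\rceil$ and $K'=K_0+K_1$. With $\Sigma$ the covariance matrix of $\varphi$ under $\mu$, define
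$$
d\mu'=\{1-K_0^{-1}b^{\top}\Sigma^{-1}(\varphi-\mu\varphi)\}\,d\mu .
$$
This density lies in $[0,2]$. Also $E\mu'=\mu$ and $\mu'\varphi=\mu\varphi-b/K_0$.

Among the strata equal to $\mu$, delete $K_1$ and replace another $K_0$ by $\mu'$. The resulting sum $\lambda'$ of strata satisfies
$$
(\lambda'+\lambda^*)\varphi=\lambda_a\varphi,\qquad E(\lambda'+\lambda^*)=\lambda_a .
$$
Draw $Z'$ from $\lambda'$ by Lemma 1(ii), and put $e_0=\lambda'\varphi-Z'\varphi$. Given the preparation, $e_0$ has mean zero, and $|e_0|_\infty\le J_0\varepsilon_0/2$.

*Correction.* On success, do the following for $\ell=0,\dots,\ell_*$. For an input $x\in[-1,1]^k$, run Lemma 2 $J_\ell$ times, and rescale the points to $Q_\ell$. Replace each point by a uniformly chosen level-$\ell$ packet from its subcube. The sum $S(x)$ of the values satisfies
$$
|S(x)-6kJ_\ell2^\ell y_0-J_\ell\varepsilon_\ell x|_\infty\le6kJ_\ell\varepsilon_{\ell+1}.\tag{A.1}
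$$
Its mean is affine in $x$, say $\bar S(x)=6kJ_\ell\pi_\ell\varphi+J_\ell\varepsilon_\ell Mx$. Applying (A.1) to $x$ and $-x$ gives $\|M-I\|_{\infty\to\infty}\le6k/R\le1/2$.

If $|e_\ell|_\infty\le J_\ell\varepsilon_\ell/2$, we may therefore use the input $x=M^{-1}e_\ell/(J_\ell\varepsilon_\ell)$. Set $e_{\ell+1}=\bar S(x)-S(x)$. It has mean zero given the past, and (A.1) gives $|e_{\ell+1}|_\infty\le J_{\ell+1}\varepsilon_{\ell+1}/2$.

Let $Z^*$ count the fillers and the tuples in the selected packets, and put $Z_a=Z'+Z^*$. Given the preparation, every input $x$ has mean zero, so $Z^*$ has mean $\lambda^*$. Hence $EZ_a=\lambda_a$. On success, the errors telescope to
$$
Z_a\varphi-\lambda_a\varphi=-e_{\ell_*+1}=O(R^{-\ell_*})=O(m^{-A}).
$$
Finally, $Z^*$ has $K_1$ points, so $E(Z^*G)^2\le K_1^2\mu G^2$. Conditioning on the preparation gives ${\rm Var}(Z'G)\le(k+3)\lambda_aG^2+K_0^2\mu G^2$. Since $\mu\le\lambda_a$, the variance bound follows. $\square$

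**Lemma 4.** *Assume (F) and $m\le n^{d-\gamma}$. For suitable $\beta$, $c_1$ and $K$, with probability at least $1-Cm^{-A}$, every cell is regular and every preparation succeeds.*

*Proof.* We may assume that $m$ is large. Call an event *typical* if it fails with probability at most $C\exp(-m^c)$. A union bound over the cells preserves this property. Suppose first that $f\le1/f_0$.

Put $n_0=f_0nL^{-p}/2$. Since $L^p\le m^{1/d}$, we have $n_0\ge f_0m^{\gamma/d^2}/2$. By Chernoff's inequality, all groups typically have at least $n_0$ members. Condition on such group memberships. The observations are then independent, and the law of each dominates $f_0^2$ times the uniform law on its cube.

*Regularity.* We have $w_a\ge m\{(n_0-d)/n\}^d\ge K(f_0/4)^d$. Choose $K$ so that this is at least $K'+2$. The two conditions on the strata follow.

Let $2c_1$ be $f_0^{2d}$ times the least eigenvalue of the covariance matrix of $\varphi_a$ under the uniform law on $C_a$. The covariance matrix under $F^d(\cdot\mid C_a)$ is at least $2c_1I$. The moments of $\mu_a$ are unbiased for those of this law. Changing one observation in a group of size $n'$ changes them by at most $2d/n'$, and at most $d$ groups are involved. By the bounded differences inequality, the covariance condition is typical.

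*Success.* The pool depends on the data only through the memberships, so it can be defined whether or not the cell is regular. Given the earlier packets, a packet repeats an index with probability at most $CB/n_0=o(1)$. Thus there are typically at least $B/2$ packets of level $0$. Their values are independent, and each law dominates $4\beta_0$ times the uniform law on $Q_0$, for a constant $\beta_0>0$.

Put $\beta_{\ell+1}=2^{-k}\beta_\ell^2/64$. We claim that, typically and after suitable conditioning on an enlarged probability space, level $\ell$ has at least $\beta_\ell B$ *marked* packets whose values are independent and uniform on $Q_\ell$, while its other values are fixed. For $\ell=0$, write each law as a mixture, and mark the packets that come from the uniform component.

Suppose the claim holds at level $\ell$, and reveal the subcubes of the marked values. Since $B/R^k=\sqrt B$, each subcube typically receives at least $u=\beta_\ell B/(2R^k)$ of them. Next reveal the matchings. If two opposite subcubes hold $n'$ and $n''$ packets, the number of their matched pairs with both members marked is hypergeometric, with mean at least $u^2/\max(n',n'')$.

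These maxima sum to at most $B$ over the $R^k/2$ pairs of subcubes. By the Cauchy–Schwarz inequality, the total mean is at least $\beta_\ell^2B/16$. By the inequality of Hoeffding (1963) for sampling without replacement, the total is typically at least half of this.

The values of these merged packets are independent. Each is the sum of two independent uniform points of opposite subcubes. Its density is a product of triangular densities, and so it dominates $2^{-k}$ times the uniform law on $Q_{\ell+1}$. Marking the uniform components proves the claim at level $\ell+1$. Success is therefore typical with $\beta=\beta_{\ell_*}/2$. Neither $\beta$ nor $c_1$ depends on $K$, so the choice of constants is not circular.

*Densities without an upper bound.* For a set $I$ of indices, modify design E as follows. Split $\Omega_a$ into $\Omega_a\cap I^d$ and the rest. Give the two pieces consecutive intervals in Step 1, and let $\mu_a$ denote the uniform law on the first piece. Unbiasedness and Lemma 3 hold for every $I$.

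Choose $I$ to minimize the conditional probability, given the data, that some cell is irregular or some preparation fails. Under (F), the data can be generated by placing each index in a hidden set with probability $f_0$, and making the corresponding observations uniform. The argument above applies to this hidden set, and the minimizing set does at least as well. $\square$

**Lemma 5.** *Assume the setting of Theorem 2. Let $G:\Omega\to[-1,1]$ have mean $\bar G$. Let $P_a$ be polynomials of degree at most $r$, with $|P_a|\le1$ on $C_a$. Both may depend on the data, and on further variables independent of the data and the design. Then*
$$
E(WG-\bar G)^2\le\frac{C}{mN}\,E\sum_a\sum_{\eta:\,\mathcal X_\eta\in C_a^+}\{G(\eta)-P_a(\mathcal X_\eta)\}^2+Cm^{-A}.\tag{A.2}
$$
*For design P, the last term is absent.*

*Proof.* In design P, each copy of $\hat\mu_a$ integrates $P_a$ exactly. The copies are independent and have weights at most $1/m$. Apply Lemma 1(i) to $G-P_a$.

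In design E, the event that some cell is irregular contributes at most $Cm^{-A}$. Its complement is determined by the data. On it, write
$$
WG-\bar G=m^{-1}\sum_a(Z_a-\lambda_a)(G-P_a)+m^{-1}\sum_a(Z_a-\lambda_a)P_a .
$$
The terms of the first sum are conditionally independent and centred. Lemma 3 and $\lambda_a\{\eta\}\le m/N$ give the first term of (A.2).

Each $P_a$ is a constant plus a combination of the entries of $\varphi_a$ with bounded coefficients. The second part is therefore always bounded, and it is $O(m^{-A})$ when all preparations succeed. Apply Lemma 4. $\square$

**Proof of Theorem 1.** Unbiasedness follows from Lemmas 1 and 3. Their variance bounds also give
$$
\Delta\le Cm^{-1}Eg^2(X_1,\dots,X_d),\tag{A.3}
$$
whether or not $g$ is symmetric.

For design P, (ii) follows from Lemma 5 with $P_a=g(z_a)$. For design E, let stratum $i$ extend over $J_i$ consecutive cells, and put $d_i=J_i^{1/D}/L$. Then $\sum_id_i^D\le(m+L^D)/L^D\le C$. Subtract a constant from $g$ in each regular cell and in each remaining stratum. This bounds the conditional variance of $U$ by $C\|g\|_1^2m^{-2}\sum_id_i^2$. The sum is at most $Cm^{1-2/D}$ for $D\ge2$, by Hölder's inequality, and at most $C$ for $D=1$.

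For (i), approximate $g$ in $L^2(F^d)$ by a Lipschitz function. Apply (ii) to that function and (A.3) to the difference. $\square$

**Proof of Theorem 2.** Let $P_a$ be the projection of $g$ onto the polynomials of degree at most $r$ in $L^2(C_a^+)$, with Lebesgue measure. By scaling, these projections are uniformly bounded in the sup norm. Taylor's theorem then gives $|g-P_a|\le C\|g\|_sL^{-s}$ on $C_a^+$, and Lemma 5 proves the first claim.

If $s$ is an integer, $g$ lies in the Sobolev space $H^s$. For any smooth $g'$, the Bramble–Hilbert lemma and $r\ge s$ give
$$
\sum_a\int_{C_a^+}(g-P_a)^2dx\le CL^{-2s}\|g-g'\|_{H^s}^2+CL^{-2s-2}\|g'\|_{s+1}^2 .
$$
Smooth functions are dense in $H^s$, so the left side is $o(L^{-2s})$. With $dF^d$ in place of $dx$, the sum is at most $M\,o(L^{-2s})+C\|g\|_s^2L^{-2s}F^d(f^{\otimes d}>M)$ for every $M$. It is thus also $o(L^{-2s})$, and Lemma 5 applies. $\square$

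**Proof of Theorem 3.** For a partial tuple, consider the mean of $g$ over all its completions in $\Omega$. Let $Y_i$ be the weighted sum of these means over the tuples present after $i$ extensions. Given the data, $U_0=Y_0,Y_1,\dots,Y_j,U$ is a martingale, because each call is unbiased. This proves unbiasedness.

Before extension $i$, every tuple has weight at most $(t_1\cdots t_{i-1})^{-1}$. Given the data, the expected weights are uniform over the $(i-1)$-tuples. The calls are conditionally independent, so
$$
E(Y_i-Y_{i-1})^2\le v_i/(t_1\cdots t_{i-1}),
$$
where $v_i$ bounds the mean squared error of the call that extends a *fixed* tuple. We take this tuple to be $(1,\dots,i-1)$. The observations outside it are an independent sample from $F$.

The same reasoning applies to Step 3. There, Theorem 2 bounds the error of one call by $Ct^{-(d-j)-\sigma}$, which gives the last term of (3.1). It remains to prove
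$$
v_i\le Ct_i^{-1-\sigma}n^{-(q+1-i)_+}.\tag{A.4}
$$

Subtract from $g$ the constant $\Theta$ and its Hoeffding components of orders $1,\dots,q$, defined at every point by the usual integrals. These components vanish almost surely, and every call has total weight one, so the errors are unchanged. Now $\|g\|_s\le C$, and integrating out any $d-q$ arguments of $g$ gives zero identically.

Put $b=d-i$. The call averages $G(l)$, the mean of $g$ over the completions of $(1,\dots,i-1,l)$. We first express $G(l)$ as a smooth function of $X_l$. For $0\le e\le b$, let
$$
S_e(x)=\sum_\zeta g(X_1,\dots,X_{i-1},\underbrace{x,\dots,x}_{b-e+1},\mathcal X_\zeta),
$$
where $\zeta$ runs over the $e$-tuples of distinct indices in $\{i,\dots,n\}$. Let $S_e^-(l)$ be the part of $S_e(X_l)$ in which $\zeta$ avoids $l$. By symmetry, $S_e(X_l)=S_e^-(l)+eS_{e-1}^-(l)$. Solving this recursion gives $G(l)=H(X_l)$, where
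$$
H=\frac{(n-d)!}{(n-i)!}\sum_{e=0}^b(-1)^{b-e}\frac{b!}{e!}S_e,\qquad \|H\|_s\le C .
$$

Let $P_a$ be the Taylor polynomial of $H$ at $z_a$, of degree $\lceil s\rceil-1$. Condition on $X_1,\dots,X_{i-1}$ and on $X_l$, with $X_l\in C_a^+$. Take the Taylor remainder of each summand of $S_e$, and separate the $\zeta$ that contain $l$ from those that do not.

This writes $(H-P_a)(X_l)$ as a combination of at most $2b+1$ sums, with coefficients $O(n^{-b})$. Each sum runs over the $e'$-tuples of distinct remaining observations, for some $e'\le b$. Its kernel is symmetric and bounded by $CL^{-s}$.

That kernel arises from $g$ by evaluating and differentiating in $d-e'$ arguments. These operations commute with integration in the other arguments. Hence its Hoeffding components of order below $q+1-(d-e')$ vanish. By (2.1), the conditional $L^2$ norm of the sum is at most
$$
CL^{-s}n^{e'-(q+1-d+e')_+/2}\le CL^{-s}n^{b-(q+1-i)_+/2},
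$$
because the exponent increases with $e'$.

Each $X_l$ lies in at most two of the sets $C_a^+$, and $L^{-2s}\le Ct_i^{-\sigma}$. Also $t_i^{-A}\le t_i^{-1-\sigma}n^{-d}$. Lemma 5 now yields (A.4), and hence (3.1).

For the operation count, order the data by group, and store the cumulative sums of the monomials of degree at most $2r$. This is done once for each level of nesting. Call the intersection of $\Omega$ with a product of index intervals a *box*. The sum of a polynomial of degree at most $2r$ over a box takes $O(1)$ operations, by inclusion–exclusion over coinciding indices. This remains true when up to $d$ observations are deleted.

Lemma 1(i) can then be run on boxes, as in the recombination method of Litterer and Lyons (2012). Halve the intervals of the current boxes. Apply the moves to the weights of the resulting boxes, using the conditional means of $\varphi$, until at most $k+1$ boxes remain. After $O(\log n)$ rounds, the boxes are single tuples. This also works for $\mu'$, whose density is a polynomial of degree at most $r$. The other steps of Lemma 3 cost $O(B)$ for each cell and $O(1)$ for each stratum. Summing over the calls gives the stated count. $\square$

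For the lower bound, fix a design and put $\rho=\sup_{\mathcal K_q}E(U-U_0)^2$. A function of at most $d$ arguments is identified with its symmetrization as a kernel of order $d$.

Let $\psi(x)=\sqrt2\cos(2\pi x^{(1)})$, where $x^{(1)}$ is the first coordinate of $x$. For $|y|\le1/4$, let $F_y$ have density $1+y\psi$, and write $E_y$ for the corresponding expectation. Note that $F_y\psi=y$.

A constant multiple $g_0$ of $(\psi-y)^{\otimes(q+1)}$ has $\|g_0\|_s\le1/2$ and $\delta_{q+1}\ge2\delta_*$ under $F_y$, provided $\delta_*\le1/2$ is small. If $\|g\|_s\le1$ and $\delta_1=\dots=\delta_q=0$ under $F_y$, both pairs $(g_0\pm\delta_*g,F_y)$ lie in $\mathcal K_q$. By linearity,
$$
E_y\{U(g)-U_0(g)\}^2\le C\rho\|g\|_s^2\quad\text{whenever }\delta_1=\dots=\delta_q=0\text{ under }F_y.\tag{A.5}
$$

The design cannot tell $F_0$ from $F_y$ when $y=O(n^{-1/2})$. The next lemma shows that it must therefore be fairly accurate for less degenerate kernels too.

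**Lemma 6.** *Let $1\le j\le d$, and let $\xi$ be a function of $j$ arguments with Lebesgue integral zero in each argument. For large $n$,*
$$
E_0|U(\xi)|\le C\|\xi\|_s\,n^{(q+1-j)_+/2}\rho^{1/2}+C\|\xi\|_\infty n^{-j/2}.
$$

*Proof.* For $j>q$, use (A.5) and (2.1). Let $j\le q$. In each argument, split $\xi$ into its component along $\psi$ and the rest. This gives
$$
\xi=\sum_{v\subseteq\{1,\dots,j\}}\xi_v\otimes\psi^{\otimes(j-|v|)},
$$
where $\xi_v$ depends on the arguments in $v$ and is orthogonal to $1$ and $\psi$ in each of them. Both norms of $\xi_v$ are at most $C$ times those of $\xi$.

The function $g_{v,y}=\xi_v\otimes(\psi-y)^{\otimes(q+1-|v|)}$ has $F_y$-integral zero in each of its $q+1$ arguments. By (A.5) and (2.1),
$$
E_yU(g_{v,y})^2\le C\rho\|\xi\|_s^2+C\|\xi\|_\infty^2n^{-(q+1)}.
$$
For $0\le y\le dn^{-1/2}$, we have
$$
E_y(dF_0^n/dF_y^n)^2=\Big\{\int(1+y\psi)^{-1}dx\Big\}^n\le(1+2y^2)^n\le C .
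$$
Hence $E_0|U(g_{v,y})|\le C\{E_yU(g_{v,y})^2\}^{1/2}$.

Now $U(g_{v,y})$ is a polynomial in $y$ of degree at most $d$. Its coefficient of $y^{q+1-j}$ is a non-zero integer multiple of $U(\xi_v\otimes\psi^{\otimes(j-|v|)})$. By Lagrange interpolation, this coefficient is a combination of the values at $y=ln^{-1/2}$, for $l=0,\dots,d$, with weights $O(n^{(q+1-j)/2})$. Sum over $v$. $\square$

Next, let $\mathcal T$ be a set of $t$ elements, and give $\mathcal T^j$ the uniform probability measure. A symmetric function $\Phi$ on $\mathcal T^j$ has a unique representation
$$
\Phi(x)=\Pi\Phi(x)+\frac1j\sum_{l=1}^j\mathcal L\Phi(x_{-l}).
$$
Here $\Pi\Phi$ is its Hoeffding component of order $j$, $\mathcal L\Phi$ is symmetric on $\mathcal T^{j-1}$, and $x_{-l}$ omits the $l$th argument. Indeed, the $i$th component of $\mathcal L\Phi$ is $j/(j-i)$ times that of $\Phi$. Hoeffding components are signed sums of conditional expectations, so $\mathcal L$ is bounded in $L^1$, uniformly in $t$.

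Let ${\rm err}(\Phi,M)$ be the $L^1$ distance from $\Phi$ to the functions with at most $M$ non-zero values. The next lemma shows that $\mathcal L$ divides the approximate size of the support by $t$. Its proof uses the random base point argument known from coboundary expansion (Linial and Meshulam (2006), Gromov (2010)).

**Lemma 7.** *For $1\le j\le d$ and symmetric $\Phi$ on $\mathcal T^j$,*
$$
{\rm err}(\mathcal L\Phi,CM/t)\le C\,{\rm err}(\Phi,M)+C(M/t^j)^{1/2}\|\Pi\Phi\|_{L^2}.
$$

*Proof.* Write $\Phi=S+V$, where $S$ has at most $M$ non-zero values and $\|V\|_{L^1}={\rm err}(\Phi,M)$. For $z\in\mathcal T^j$, let $x^v$ be $x$ with its coordinates in $v$ replaced by those of $z$. Define
$$
\partial_z\Phi(x)=\sum_{v\subseteq\{1,\dots,j\}}(-1)^{|v|}\Phi(x^v).
$$
This operator annihilates every function that ignores some coordinate, so $\partial_z\Phi=\partial_z\Pi\Phi$.

If $x$ and $z$ are independent and uniform, each $x^v$ is uniform. By Markov's inequality, some $z$ satisfies all three bounds
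$$
\sum_v\#\{x:S(x^v)\ne0\}\le CM,\qquad\|\partial_zV\|_{L^1}\le C\|V\|_{L^1},\qquad\|\partial_z\Phi\|_{L^2}\le C\|\Pi\Phi\|_{L^2}.
$$
The function $\partial_zS=\partial_z\Phi-\partial_zV$ has at most $CM$ non-zero values. The Cauchy–Schwarz inequality on its support gives
$$
\|\partial_zS\|_{L^1}\le C\|V\|_{L^1}+C(M/t^j)^{1/2}\|\Pi\Phi\|_{L^2}.
$$

The difference $S-\partial_zS$ is a signed sum of the functions $S(x^v)$ with $v\neq\emptyset$. Each ignores some coordinate, and has at most $CM/t$ non-zero values as a function of the other $j-1$. The symmetrization of $S-\partial_zS$ is therefore $j^{-1}\sum_lS'(x_{-l})$, where $S'$ is symmetric and has at most $CM/t$ non-zero values. It follows that $\mathcal L\Phi-S'$ is the image under $\mathcal L$ of the symmetrization of $\partial_zS+V$. Take $L^1$ norms. $\square$

**Proof of Theorem 4.** For a large power of two $T$, put $t=T^p$. Let $b_a$, $a\in\mathcal T$, be the $t$ periodic tensor product B-splines of degree $\lceil s\rceil$ on $[0,1]^p$, with mesh $1/T$. They are non-negative, sum to one, have integral $1/t$, and have boundedly overlapping supports. Define
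$$
\Phi_d^T(a_1,\dots,a_d)=t^d\,U(b_{a_1}\otimes\dots\otimes b_{a_d}).
$$
This symmetric function has at most $Cm$ non-zero values. Its Hoeffding components are
$$
u_0^T=U(1),\qquad u_j^T(a_1,\dots,a_j)=t^j\,U\{(b_{a_1}-1/t)\otimes\dots\otimes(b_{a_j}-1/t)\}.
$$
Put $\Phi_{j-1}^T=\mathcal L\Phi_j^T$. Then $\Pi\Phi_j^T=\binom dju_j^T$ and $\Phi_0^T=U(1)$.

*The components are small.* For independent random signs $\chi_a$, $a\in\mathcal T^j$, let $\xi=\sum_a\chi_a\bigotimes_{l\le j}(b_{a_l}-1/t)$. This spline has coefficients bounded by $2^j$, so $\|\xi\|_\infty\le C$ and $\|\xi\|_s\le CT^s=Ct^{\sigma/2}$. It has integral zero in each argument, and $U(\xi)=t^{-j}\sum_a\chi_au_j^T(a)$. Khintchine's inequality and Lemma 6 give
$$
t^{-j/2}E_0\|u_j^T\|_{L^2}\le C\{t^\sigma n^{(q+1-j)_+}\rho\}^{1/2}+Cn^{-j/2}.\tag{A.6}
$$

*Coarsening preserves sparsity.* Let $T\le T'$ be powers of two, and use primes for the finer mesh. The refinement equation gives $b_a=\sum_{a'}\alpha_{aa'}b'_{a'}$, with $\alpha_{aa'}\ge0$, $\sum_a\alpha_{aa'}=1$ and $\sum_{a'}\alpha_{aa'}=t'/t$. If $\alpha_{aa'}>0$, the support of $b'_{a'}$ lies in that of $b_a$. So for each $a'$, at most $C$ coefficients are non-zero.

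The operator with matrix $(t/t')\alpha$ preserves constants and means, and is a contraction in $L^1$. Its tensor powers therefore commute with the Hoeffding decomposition, and map $\Phi_j^{T'}$ to $\Phi_j^T$. Hence
$$
{\rm err}(\Phi_j^T,CM)\le{\rm err}(\Phi_j^{T'},M).\tag{A.7}
$$

*Descent.* Fix $\omega\ge1$. Let $T_i$ be the least power of two with $t_i:=T_i^p\ge\omega n^{\tau_i}$, so that $T_1\le\dots\le T_d$. Start from ${\rm err}(\Phi_d^{T_d},Cm)=0$. For $j=d,\dots,1$, apply Lemma 7 at mesh $1/T_j$, and then, if $j>1$, pass to mesh $1/T_{j-1}$ by (A.7). The result is
$$
{\rm err}\Big(U(1),\frac{Cm}{t_1\cdots t_d}\Big)\le C\sum_{j=1}^d\Big(\frac{m}{t_{j+1}\cdots t_d}\Big)^{1/2}t_j^{-j/2}\|u_j^{T_j}\|_{L^2}.
$$

Choose $\omega$ so large that $C\Lambda\omega^{-d}<1$. No non-zero value is then allowed on the left, which therefore equals $|U(1)|$. Take expectations and use (A.6). By (3.2),
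$$
\frac{m\,t_j^\sigma\,n^{(q+1-j)_+}}{t_{j+1}\cdots t_d}\le C_\Lambda\frac m{n^\kappa}\,n^{\tau_1+\dots+\tau_j+\sigma\tau_j+(q+1-j)_+}\le C_\Lambda\,m\,n^{q+1-\kappa}.
$$
Also $mn^{-j}/(t_{j+1}\cdots t_d)\le\Lambda n^{\tau_1+\dots+\tau_j-j}\to0$.

On the other hand, (A.5) with $g=1$ gives $E_0|U(1)|\ge1-C\rho^{1/2}$. Since $mn^{q+1-\kappa}\ge1$, we conclude that
$$
1\le C_\Lambda(m\,n^{q+1-\kappa}\rho)^{1/2}+o(1),
$$
where the last term does not depend on the design. This proves the theorem. $\square$

**Proof of Corollary 1.** If $m\succ n^\kappa$, let $\omega\to\infty$ in (3.3) so slowly that the size is at most $m$. This proves (ii) and the sufficiency in (i).

Otherwise, $m\le\Lambda n^\kappa$ along a subsequence, for some $\Lambda$. By Theorem 4, $\sup_{\mathcal K_q}\Delta/{\rm MSE}(U_0)$ stays away from zero along it. This proves the necessity in (i).

If $m\prec n^\kappa$, the same supremum tends to infinity. Part (iii) follows from ${\rm MSE}(U)\ge\Delta/2-{\rm MSE}(U_0)$. $\square$
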